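\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\gb}{\bar{g}}
\newcommand{\Db}{\bar{D}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{Volume correlators on self-consistent de Sitter backgrounds\\
beyond the Einstein-Hilbert truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Einstein-Hilbert truncation, the self-consistent backgrounds of the gravitational functional renormalization group reproduce the volume profile of Causal Dynamical Triangulations. We extend the continuum side of this comparison to the two-point function and to arbitrary truncations. With the enclosed four-volume as a clock, the correlator of linearized volume fluctuations on the four-sphere is diagonal in one universal basis, for every covariant effective average action and at every scale. Its eigenvalues determine the Hessian of a diffeomorphism-invariant action on all non-constant scalar modes, and an explicit formula extracts them from the equal-time variance. For a local action with a preferred foliation, the correlator is diagonal in this basis if and only if it equals that of a local covariant action. We give closed expressions for Einstein-Hilbert, $f(R)$, and form factor truncations.
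\end{abstract}

%------------------------------------------------------------------
\section{Introduction}
\label{sect:1}
%------------------------------------------------------------------
Close to the Planck scale the geometry of spacetime is expected to fluctuate strongly, and there is little experimental guidance on how it does so. Agreement between independent computations is therefore among the few available tests of a quantum theory of gravity. Such a test requires an observable which is accessible to both computations and sensitive to the dynamics.

The Asymptotic Safety scenario posits that gravity at high energies is governed by a non-Gaussian fixed point (NGFP) of the renormalization group. It is mostly studied with the functional renormalization group equation (FRGE) for the effective average action $\Gamma_k$ \cite{Wetterich,Reuter}. Causal Dynamical Triangulations (CDT) approach the gravitational path integral through Monte Carlo simulations of foliated geometries \cite{AL}. Platania and Saueressig \cite{PS} related the two programs within the Arnowitt-Deser-Misner (ADM) formalism. They showed that the self-consistent backgrounds of the Einstein-Hilbert truncation have the spatial volumes seen in CDT, in particular $V_3(\tau)\propto\sin^3\tau$ for spherical slices.

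This profile follows from symmetry alone, so information on the action has to come from the fluctuations around it. On the torus these have been matched to curvature form factors \cite{KS}. On the sphere the comparison rests on the Einstein-Hilbert minisuperspace action \cite{AGJL,AGGN,AL}, in some cases with a curvature-squared correction \cite{Semi}. Here we solve the spherical problem without choosing a truncation. As in \cite{KS}, the volume is linearized in the fluctuation field and contracted with the propagator of the effective action. The main results are the diagonal form \eqref{main} of the correlator, the relation \eqref{ckappa} between its eigenvalues and the Hessian, the inversion formula \eqref{inversion}, and the classification \eqref{poly} of the local foliated actions compatible with \eqref{main}.

Sect.\ \ref{sect:2} introduces the observable and relates it to the scalar curvature. The general results are derived in Sect.\ \ref{sect:3} and evaluated for specific truncations in Sect.\ \ref{sect:4}. Sect.\ \ref{sect:5} treats actions with a preferred foliation. Earlier work and the limits of the analysis are discussed in Sect.\ \ref{sect:6}.

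%------------------------------------------------------------------
\section{Volume fluctuations in the ADM formalism}
\label{sect:2}
%------------------------------------------------------------------
We first fix the background and then construct a gauge-invariant measure for the fluctuations of its spatial volume.

\subsection{Self-consistent spherical backgrounds}
\label{sect:2a}
The Euclidean metric is written in terms of lapse, shift, and spatial metric,
\be
ds^2=N^2d\tau^2+\sigma_{ij}\,(dy^i+N^id\tau)(dy^j+N^jd\tau)\,.
\ee
Bars denote background values, hats denote fluctuations of the ADM fields, and $h_{\mu\nu}$ is the fluctuation of the spacetime metric. The background is a four-sphere of radius $r$,
\be\label{sphere}
d\bar s^2=r^2\left(d\tau^2+\sin^2\tau\,d\Omega_3^2\right),\qquad \Rb=12/r^2\,,\qquad \bar V_3=2\pi^2r^3\sin^3\tau\,.
\ee
It is self-consistent if the tadpole $\delta\Gamma_k[h;\gb]/\delta h_{\mu\nu}$ vanishes at $h=0$.

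We call $\Gamma_k$ \emph{covariant} if it is invariant under all background diffeomorphisms. Its tadpole on \eqref{sphere} is then an $SO(5)$-invariant symmetric tensor and hence a constant multiple of $\gb^{\mu\nu}$. This is an instance of symmetric criticality \cite{Palais}. Self-consistency reduces to one equation for $r$. At fixed four-volume even this equation only fixes a Lagrange multiplier, which we absorb into the cosmological term. The $\sin^3\tau$ profile therefore cannot distinguish between covariant actions.

\subsection{The four-volume as a clock}
\label{sect:2b}
We label each slice by the four-volume it encloses, a time variable familiar from unimodular gravity \cite{Unruh,HT}. Let
\be
V_3(\tau)=\int d^3y\sqrt\sigma\,,\qquad U(\tau)=\int_0^\tau d\tau'\!\int d^3y\,N\sqrt\sigma\,,\qquad V_4=U(\pi)\,.
\ee
For every foliated geometry we define a length $\varrho$, an angle $\theta(\tau)\in[0,\pi]$, and a function $v(\theta)$ by
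\be\label{vdef}
V_4=\tfrac{8\pi^2}{3}\varrho^4\,,\qquad U=2\pi^2\varrho^4\int_0^\theta d\theta'\sin^3\theta'\,,\qquad V_3=2\pi^2\varrho^3\sin^3\theta\,\big(1+v(\theta)\big)\,.
\ee
The function $v$ vanishes on \eqref{sphere}. It is invariant under foliation preserving diffeomorphisms and constant rescalings of the metric.

To linearize \eqref{vdef}, let $n(\tau)$ and $s(\tau)$ be the averages of $\hat N/\bar N$ and $\frac12\bar\sigma^{ij}\hat\sigma_{ij}$ over a slice. Write $\varrho=r(1+\rho)$ and $\theta=\tau+\xi(\tau)$. To first order, $4\rho$ is the average of $n+s$ over the four-sphere, and
\be\label{vlin}
\xi=\frac{1}{\sin^3\tau}\int_0^\tau d\tau'\,\sin^3\tau'\,(n+s-4\rho)\,,\qquad v=s-3\rho-3\,\xi\cot\tau\,.
\ee
From now on $v$ denotes this linear functional of $h$, and we identify $\tau$ with $\theta$ in first-order quantities. Our object of study is the connected correlator
\be
C(\theta,\theta')\equiv\langle v(\theta)\,v(\theta')\rangle_k\,.
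\ee

The functional $v$ is invariant under the group $SO(4)$ acting on the slices, so it depends only on the $SO(4)$-average of $h$. This average is
\be
h_{\mu\nu}dx^\mu dx^\nu=2r^2\left(n\,d\theta^2+\tfrac13\,s\,\sin^2\theta\,d\Omega_3^2\right),
\ee
and we abbreviate it by $[n,s]$. The average of a gauge mode is the gauge mode of the averaged vector field, which has the form $\zeta(\theta)\p_\theta$. It equals $[\p_\theta\zeta,3\zeta\cot\theta]$, and \eqref{vlin} gives $\rho=0$, $\xi=\zeta$, $v=0$. Thus $v$ is invariant under \emph{all} linearized diffeomorphisms, including those which deform the slices.

Differentiating the first equation in \eqref{vlin} yields $\p_\theta\xi=n-\rho+v$. Consequently
\be\label{decomp}
[n,s]=[-v,v]+[\p_\theta\xi,3\xi\cot\theta]+[\rho,3\rho]\,.
\ee
The three terms are a traceless tensor, a gauge mode, and a constant rescaling. Each is smooth if $h$ is, because $\xi\p_\theta$ is the gradient of a solution of Poisson's equation whose source $n+s-4\rho$ is smooth and has zero mean.

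\subsection{The relation to the scalar curvature}
\label{sect:2c}
Set $x=\cos\theta$ and let primes on functions of $x$ denote $x$-derivatives. The measure $d\omega$ of the unit four-sphere induces the scalar product
\be
(a,b)\equiv2\pi^2\int_{-1}^1dx\,(1-x^2)\,a\,b\,.
\ee
The normalized zonal harmonics $Y_l(x)\propto C_l^{3/2}(x)$ are eigenfunctions of the positive Laplacian $\Delta$ of the unit sphere,
\be\label{gegen}
(1-x^2)Y_l''-4xY_l'+z_lY_l=0\,,\qquad z_l\equiv l(l+3)\,.
\ee
For $l\ge2$ we introduce
\be\label{basis}
e_l\equiv\frac{(1-x^2)\,Y_l''}{\sqrt{z_l(z_l-4)}}\;\propto\;\sin^2\theta\;C^{7/2}_{l-2}(\cos\theta)\,.
\ee
Eq.\ \eqref{gegen} and its derivative can be written as
\be
\big((1-x^2)^2Y_l'\big)'=-z_l(1-x^2)Y_l\,,\qquad \big((1-x^2)^3Y_l''\big)'=-(z_l-4)(1-x^2)^2Y_l'\,.
\ee
Two integrations by parts then give $(e_l,e_m)=\delta_{lm}$. The $e_l$ are complete since the $Y_l''$ span all polynomials. Differentiating \eqref{gegen} twice shows that
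\be\label{Hdef}
He_l=z_l\,e_l\,,\qquad H\equiv-\p_\theta^2-3\cot\theta\,\p_\theta+\frac{8}{\sin^2\theta}\,.
\ee

Now consider the moments $R_l\equiv r^2\int d\omega\,Y_l\,\delta R$ of the linearized four-dimensional Ricci scalar, with $l\ge1$. They also depend only on the $SO(4)$-average of $h$, so we may use \eqref{decomp}. The gauge mode leaves the constant $\Rb$ unchanged. The rescaling produces a constant, which is orthogonal to $Y_l$. For the traceless term one has $\delta R=\Db^\mu\Db^\nu h_{\mu\nu}$, and in an orthonormal frame
\be\label{frame}
h_{\mu\nu}=2v\,{\rm diag}\left(-1,\tfrac13\,\delta_{ij}\right),\qquad r^2\Db_\mu\Db_\nu Y_l={\rm diag}\left(\p_\theta^2Y_l,\;\cot\theta\,\p_\theta Y_l\,\delta_{ij}\right).
\ee
Integrating by parts and using $\p_\theta^2Y_l-\cot\theta\,\p_\theta Y_l=(1-x^2)Y_l''$ gives $R_l=-2\,\big(v,(1-x^2)Y_l''\big)$. Hence $R_1=0$ and
\be\label{key}
v_l\equiv(e_l,v)=-\frac{R_l}{2\sqrt{z_l(z_l-4)}}\,,\qquad l\ge2\,.
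\ee
This identity holds for every smooth $h$, homogeneous or not, and uses no field equation. It expresses an observable defined through the foliation in terms of a spacetime scalar.

%------------------------------------------------------------------
\section{Volume correlators for arbitrary truncations}
\label{sect:3}
%------------------------------------------------------------------
\subsection{The de Sitter Ward identity}
\label{sect:3a}
Assume only that the two-point function of $h$ is $SO(5)$-invariant. This holds for $(\Gamma_k^{(2)})^{-1}$ and for the regulated propagator $(\Gamma_k^{(2)}+\cR_k)^{-1}$ whenever they exist and $\Gamma_k$ and the regulator $\cR_k$ are covariant. The action may be exact or truncated, may be non-local, and may depend on $h$ and $\gb$ separately.

Then $\langle\delta R\,\delta R\rangle_k$ is an invariant kernel acting on scalars. The harmonics of different degree $l$ carry inequivalent irreducible representations of $SO(5)$. By Schur's lemma the kernel acts on each as a number, so that $\langle R_lR_m\rangle_k=A_l\,\delta_{lm}$. Inserting \eqref{key} gives
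\be\label{main}
C(\theta,\theta')=\sum_{l\ge2}c_l(k)\,e_l(\theta)\,e_l(\theta')\,,\qquad c_l=\frac{A_l}{4z_l(z_l-4)}\,,
\ee
where the sum is understood as a distribution if necessary. Thus \emph{the eigenfunctions of the volume correlator are the functions \eqref{basis} for every covariant action, gauge, regulator, and scale $k$.} We refer to the equivalent conditions
\be\label{ward}
\langle v_l\,v_m\rangle_k=0\qquad\text{for all } l\neq m
\ee
as the de Sitter Ward identity. In differential form it reads $(H_\theta-H_{\theta'})\,C=0$. For odd $l+m$, eq.\ \eqref{ward} already follows from time reflection. For even $l+m$ it probes the rotations which do not preserve the foliation.

The relation \eqref{main} can also be read backwards. For points $P,P'$ separated by the angle $\gamma$, the addition theorem gives
\be\label{RR}
r^4\,\langle\delta R(P)\,\delta R(P')\rangle_k={\rm const}+4\sum_{l\ge2}z_l(z_l-4)\,c_l\;Y_l(1)\,Y_l(\cos\gamma)\,.
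\ee
The volumes of the slices therefore determine the two-point function of the linearized scalar curvature up to its constant mode.

\subsection{Reconstructing the Hessian}
\label{sect:3b}
Let $\Gamma_k$ now be the sum of a diffeomorphism-invariant functional $\Gamma_k^{\rm grav}[g]$ and a term quadratic in an attainable linear gauge condition. We take the sphere to be self-consistent and use the propagator $(\Gamma_k^{(2)})^{-1}$ of the effective theory at scale $k$.

Denote the second variation of $\Gamma_k^{\rm grav}$ by $Q(h,h')$. Since the first variation vanishes, $Q$ annihilates gauge modes and does not depend on the parametrization of the fluctuations. In particular it is the same for the covariant split and for the linear and exponential ADM splits. On the conformal modes $h^{(l)}\equiv2Y_l\,\gb$, Schur's lemma gives
\be
Q(h^{(l)},h^{(m)})=\kappa_l\,\delta_{lm}\,.
\ee
The mode $l=1$ is pure gauge, and we assume $\kappa_l\neq0$ for $l\ge2$. For $h=2\phi\,\gb$ one has $r^2\delta R=6(\Delta-4)\phi$. Eq.\ \eqref{key} then implies
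\be\label{alpha}
v_l[h^{(m)}]=\alpha_l\,\delta_{lm}\,,\qquad\alpha_l=-3\sqrt{(z_l-4)/z_l}\,.
\ee

We claim that, for every $h$ and $l\ge2$,
\be\label{source}
Q(h^{(l)},h)=\frac{\kappa_l}{\alpha_l}\,v_l[h]\,.
\ee
Both sides depend only on the $SO(4)$-average of $h$, vanish on gauge modes, and agree on all $h^{(m)}$. It remains to see that every $[n,s]$ is the sum of a gauge mode and a conformal mode $[\phi,3\phi]$. To this end one solves
\be\label{confgauge}
\sin\theta\;\p_\theta\left(\zeta/\sin\theta\right)=n-s/3
\ee
and sets $\phi=n-\p_\theta\zeta$. The right-hand side of \eqref{confgauge} describes the traceless part of a smooth invariant tensor, so it is $\sin^2\theta$ times a smooth function of $x$. Hence $\zeta\p_\theta$ is smooth, which proves \eqref{source}.

Add to $(\alpha_l/\kappa_l)\,h^{(l)}$ a gauge mode such that the sum obeys the gauge condition. By \eqref{source}, the result solves the gauge-fixed linearized field equation with source $v_l$. Evaluating $v_l$ on this solution yields $c_l=\alpha_l^2/\kappa_l$, that is
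\be\label{ckappa}
c_l=\frac{9\,(z_l-4)}{z_l\,\kappa_l}\,.
\ee
This expression is independent of the gauge. It shows that \emph{the volume correlator and the Hessian on the non-constant scalar modes determine each other, mode by mode.}

\subsection{Reconstruction from the equal-time variance}
\label{sect:3c}
The eigenvalues can be found without correlating different slices. Assume \eqref{main} with $\sum_l|c_l|<\infty$. The variance $W(\theta)\equiv C(\theta,\theta)=\sum_lc_l\,e_l^2$ then converges in $L^1(d\omega)$. We construct bounded functions dual to the squares $e_l^2$.

Let $P_l\equiv C^{7/2}_{l-2}/C^{7/2}_{l-2}(1)$. In terms of Pochhammer symbols,
\be\label{Pl}
P_l(1-2q)=\sum_{j=0}^{l-2}a_{lj}\,q^j\,,\qquad a_{lj}=\frac{(2-l)_j\,(l+5)_j}{(4)_j\;j!}\,.
\ee
These polynomials obey the orthogonality relation
\be\label{orth}
\int_{-1}^1dx\,(1-x^2)^3P_lP_m=128\int_0^1dq\,q^3(1-q)^3\,P_l(1-2q)\,P_m(1-2q)=M_l\,\delta_{lm}\,,
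\ee
and the normalization of $e_l$ gives $2\pi^2(1-x^2)\,e_l^2=(1-x^2)^3P_l^2/M_l$. Gegenbauer's product formula \cite[eq.\ 18.17.5]{DLMF}, taken at equal arguments, states that
\be\label{product}
w^6\,P_l(x)^2=\frac{1024}{5\pi}\int_0^wdq\;q^{5/2}(w-q)^{5/2}\,P_l(1-2q)\,,\qquad w\equiv1-x^2\,.
\ee

We define
\be
\Phi_j(t)\equiv{}_2F_1\!\left(-j-\tfrac12,\,4;\,\tfrac12;\,t\right),\qquad B_j(x)\equiv(1-x^2)^3\,\Phi_j(x^2)\,.
\ee
The exponents of $\Phi_j$ at $t=1$ are $0$ and $j-3$, so $B_j$ is bounded on $[-1,1]$. Integrating the hypergeometric series term by term cancels the factor $(4)_i/(\frac12)_i$ in its $i$-th coefficient and leaves a binomial series,
\be\label{abel}
\int_0^Tdt\,(T-t)^{5/2}\,t^{-1/2}\,\Phi_j(t)=\frac{5\pi}{16}\,T^3(1-T)^{j+1/2}\,.
\ee
We insert \eqref{product} into $(B_j,e_m^2)$, exchange the absolutely convergent integrals, and apply \eqref{abel} with $t=1-w$ and $T=1-q$:
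\be
\begin{split}
M_m\,(B_j,e_m^2)&=\int_0^1\frac{dw}{\sqrt{1-w}}\;\Phi_j(1-w)\,w^6P_m^2\\
&=64\int_0^1dq\;q^{j}\,q^3(1-q)^3\,P_m(1-2q)\,.
\end{split}
\ee
By \eqref{Pl} and \eqref{orth} it follows that $2\sum_ja_{lj}(B_j,e_m^2)=\delta_{lm}$. Since the $B_j$ are bounded, the series for $W$ may be integrated term by term, and we obtain
\be\label{inversion}
c_l=2\sum_{j=0}^{l-2}a_{lj}\,(B_j,W)\,.
\ee
Hence \emph{the equal-time variance of the spatial volume determines the entire two-time correlator.} Through \eqref{ckappa} it also fixes every $\kappa_l$ with $l\ge2$.

%------------------------------------------------------------------
\section{Correlators in the Einstein-Hilbert truncation and beyond}
\label{sect:4}
%------------------------------------------------------------------
We evaluate \eqref{ckappa} for the ansatz
\be\label{ansatz}
\Gamma_k^{\rm grav}=\int d^4x\sqrt g\,\Big[f_k(R)+R\,F_k(-D^2)\,R\Big]\,,\qquad F_k(0)=0\,.
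\ee
The operator $F_k(-D^2)$ annihilates constants for every metric. Both factors $R$ in the second term can therefore be replaced by $R-\Rb$, and this term starts at second order in $h$. Self-consistency requires $\Rb f_k'=2f_k$, where $f_k$ and its $R$-derivatives are evaluated at $\Rb$. For $g=(1+\phi)^2\gb$ one has
\be
\int d^4x\sqrt g=r^4\!\int d\omega\,(1+\phi)^4\,,\qquad\int d^4x\sqrt g\,R=r^2\!\int d\omega\,(1+\phi)(6\Delta+12)(1+\phi)\,.
\ee
Expanding $f_k(R)=f_k'\,(R-6/r^2)+\frac12f_k''\,(R-\Rb)^2+\ldots$ then leads to
\be
\kappa_l=12\,r^2f_k'\,(z_l-4)+36\,(z_l-4)^2\left(f_k''+2F_k(z_l/r^2)\right),
\ee
so that
\be\label{cl}
\frac1{c_l}=z_l\left[\tfrac43\,r^2f_k'+4\,(z_l-4)\left(f_k''+2F_k(z_l/r^2)\right)\right].
\ee

This formula has three consequences. First, the values $F_k(z_l/r^2)$ can be chosen to produce any sequence of non-zero $c_l$. Diffeomorphism invariance thus imposes no relation on the correlator beyond \eqref{ward}. Second, the correlator is that of an $f(R)$ action precisely if $1/(z_lc_l)$ is an affine function of $z_l$. Third, at a fixed point one has $f_k=k^4f_*(R/k^2)$, $F_k=F_*(-D^2/k^2)$, and $r\propto1/k$, so the $c_l$ are independent of $k$. The NGFP is then described by a sequence of pure numbers. Unlike the scaling $V_3\propto k^{-3}$ suggested in \cite{PS}, these can be compared with simulations without relating $k$ to the lattice spacing.

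In the Einstein-Hilbert truncation, $f_k=(2\Lambda_k-R)/(16\pi G_k)$, $F_k=0$, and $r^2=3/\Lambda_k$. With $g_k=G_kk^2$ and $\lambda_k=\Lambda_k/k^2$, eq.\ \eqref{cl} becomes
\be\label{cEH}
c_l=-\frac{4\pi\,g_k\lambda_k}{l(l+3)}\,.
\ee
Thus $C=-4\pi g_k\lambda_k\,H^{-1}$, and the sum \eqref{main} can be done in closed form. We write $H=(1-x^2)^{-1}\left[-\p_x(1-x^2)^2\p_x+8\right]$. This operator annihilates $u(x)$ and $u(-x)$, where
\be\label{udef}
u(x)=\frac{4}{(1+x)^2}-1\,.
\ee
The solution $u(x)$ is square integrable at $x=1$ but not at $x=-1$. The Wronskian is $(1-x^2)^2\left[u(x)\,\p_xu(-x)-u(-x)\,\p_xu(x)\right]=48$. Including the factor $2\pi^2$ of the measure, we find for $\theta\le\theta'$
\be\label{CEH}
C(\theta,\theta')=-\frac{g_k\lambda_k}{24\pi}\;u(\cos\theta)\,u(-\cos\theta')\,,\qquad W(\theta)=-\frac{g_k\lambda_k}{24\pi}\left(1+\frac8{\sin^2\theta}\right).
\ee
As a check, the trace of $H^{-1}$ computed from this kernel is $\frac1{48}\int_{-1}^1dx\,(9-x^2)=\frac{13}{36}$. This equals $\sum_{l\ge2}1/z_l=\frac13(\frac12+\frac13+\frac14)$.

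The negative sign in \eqref{cEH} reflects the conformal factor problem \cite{GHP}. The volume action measured in CDT has the opposite overall sign, and comparisons are made after reversing it \cite{KS,AGGN}. This affects neither \eqref{ward} nor the ratios $c_2:c_3:c_4=\frac1{10}:\frac1{18}:\frac1{28}$. For the value $g_*\lambda_*=0.248$ reported in \cite{PS}, eq.\ \eqref{CEH} gives a relative fluctuation $|W(\pi/2)|^{1/2}\approx0.17$ of the equatorial volume.

Adding $\beta_kR^2$ to $f_k$ leaves $r^2=3/\Lambda_k$ unchanged, while
\be\label{cR2}
c_l=-\frac{4\pi\,g_k\lambda_k}{z_l\left(1-32\pi\,g_k\lambda_k\beta_k\,z_l\right)}\,.
\ee
The fixed points of \cite{LR} illustrate the size of this effect. That work finds $(\lambda_*,g_*)=(0.348,0.272)$ in the Einstein-Hilbert truncation and $(\lambda_*,g_*,\beta_*)=(0.330,0.292,0.005)$ in the $R^2$ truncation. The radius and the product $g_*\lambda_*$ change by less than three percent. On the other hand $32\pi g_*\lambda_*\beta_*\approx0.05$, so $c_2$ roughly doubles and all $c_l$ with $l\ge4$ change sign. Two truncations with nearly identical volume profiles can therefore have very different correlators. In particular, reading off $g_*\lambda_*$ from the amplitude of the fluctuations, as proposed in \cite{AGGN}, requires a check that $z_lc_l$ is independent of $l$.

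%------------------------------------------------------------------
\section{Actions with a preferred foliation}
\label{sect:5}
%------------------------------------------------------------------
The FRGE based on the linear ADM split respects only foliation preserving diffeomorphisms \cite{PS}, and CDT has a built-in foliation as well. We therefore determine which actions with this smaller symmetry obey \eqref{ward}.

Consider a local action with finitely many derivatives, and fix $V_4$ as in the simulations. We assume that \eqref{sphere} is a stationary point. By $SO(4)$ symmetry the inhomogeneous modes decouple from $v$ at quadratic order. For homogeneous and isotropic geometries, invariance under time reparametrizations allows us to use $U$ as the time variable,
\be\label{reduced}
\Gamma_k^{\rm grav}=\int_0^{V_4}dU\;L\big(V_3,\p_UV_3,\p_U^2V_3,\ldots\big)\,.
\ee
Here $L$ is assumed smooth, and it has no explicit dependence on $U$. At fixed $V_4$, eq.\ \eqref{vdef} reads $V_3=\bar V_3(U)\,(1+v)$. The quadratic part of \eqref{reduced} is $\frac12(v,\cD v)$, where $\cD$ is a real, formally self-adjoint differential operator on $0<\theta<\pi$. The correlator is a Green function of this operator, $\cD\,C=1$.

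Differentiating the Euler-Lagrange equation with respect to $U$ shows that $\cD$ annihilates
\be\label{zero}
v_0=\p_U\ln\bar V_3\;\propto\;\frac{x}{(1-x^2)^2}=\frac{u(-x)-u(x)}{16}\,.
\ee
The last expression shows that $Hv_0=0$ as well. Both are pointwise identities, so it does not matter that $v_0$ is not normalizable.

Suppose that $C$ obeys \eqref{ward}, so that $Ce_l=c_le_l$. Applying $\cD$ gives $c_l\neq0$ and $\cD e_l=e_l/c_l$. The differential operator $\cD H-H\cD$ then annihilates $(1-x^2)$ times every polynomial. At any interior point, finitely many derivatives of such a function can be prescribed freely. Hence $\cD H=H\cD$.

The next step is the classical argument for commuting differential operators \cite{BC}. Let $a(\theta)\,\p_\theta^m$ be the leading term of $\cD$. Since $\cD$ is real and formally self-adjoint, $m$ is even. The coefficient of $\p_\theta^{m+1}$ in $\cD H-H\cD$ is $2\p_\theta a$, so $a$ is constant. The operator $\cD-a(-H)^{m/2}$ is again real and formally self-adjoint, commutes with $H$, and has lower order. By induction $\cD=p(H)$ for a polynomial $p$. Acting on \eqref{zero} gives $p(0)=0$. Therefore
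\be\label{poly}
\cD=H\left[p_0+(H-4)\,p_1(H)\right]
\ee
with a constant $p_0$ and a polynomial $p_1$. This reproduces \eqref{cl} for the quadratic function $f_k$ and the polynomial form factor specified by
\be
f_k'=\frac{3p_0}{4r^2}\,,\qquad f_k=\tfrac12\Rb f_k'\,,\qquad f_k''=\tfrac14p_1(0)\,,\qquad F_k(z/r^2)=\tfrac18\big(p_1(z)-p_1(0)\big)\,.
\ee
The converse was shown in Sect.\ \ref{sect:3a}. We conclude that \emph{the volume correlator of a local foliated action obeys the de Sitter Ward identity if and only if it equals the correlator of a local, diffeomorphism-invariant action of the form \eqref{ansatz}.} If $L$ contains only first derivatives, then $p_1=0$ and the Ward identity forces the Einstein-Hilbert form \eqref{CEH}, up to normalization.

The Ward identity is strictly stronger than agreement of the profiles. To see this, add to the Einstein-Hilbert action the term
\be\label{counter}
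\epsilon\int d\tau\,d^3y\,N\sqrt\sigma\;{}^{(3)}\!R\;S_{\mu\nu}S^{\mu\nu}\,,
\ee
where ${}^{(3)}\!R$ is the scalar curvature of the slices and $S_{\mu\nu}$ is the traceless Ricci tensor of spacetime. This term vanishes quadratically on every round sphere, so it changes neither the profile nor the radius.

The linearized tensor $S_{\mu\nu}$ is gauge invariant and can be computed from a zonal conformal mode $h=2\phi\,\gb$. For this mode it is the traceless part of $-2\Db_\mu\Db_\nu\phi$. Eqs.\ \eqref{basis}, \eqref{Hdef}, and \eqref{alpha} give $Hv=-3(1-x^2)\phi''$. With the second formula in \eqref{frame} one finds
\be
r^4\,S_{\mu\nu}S^{\mu\nu}=3\big((1-x^2)\phi''\big)^2=\tfrac13(Hv)^2\,.
\ee
On the background ${}^{(3)}\!R=6/(r^2\sin^2\theta)$, so \eqref{counter} adds $4\epsilon r^{-2}H\sin^{-2}\!\theta\,H$ to $\cD$. The leading coefficient of $\cD$ is then not constant, and \eqref{ward} fails for every $\epsilon\neq0$.

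%------------------------------------------------------------------
\section{Summary of results and outlook}
\label{sect:6}
%------------------------------------------------------------------
The comparison in \cite{PS} concerned the mean spatial volume in the Einstein-Hilbert truncation. We have determined the two-point function on the sphere for every covariant effective average action. Its eigenfunctions are universal, and its eigenvalues follow from the equal-time variance. For diffeomorphism-invariant actions they fix the Hessian on all non-constant scalar modes. For local foliated actions, the universality of the eigenfunctions is equivalent to the existence of a local covariant action with the same correlator.

Gaussian fluctuations of the Einstein-Hilbert minisuperspace model were compared with CDT data in \cite{AGJL}, using proper time, and curvature-squared corrections were examined in \cite{Semi}. Eqs.\ \eqref{cEH} and \eqref{CEH} solve the Gaussian model of \cite{AGJL} in closed form in the four-volume clock. The idea of reconstructing a covariant effective action from volume correlators is due to Knorr and Saueressig \cite{KS}. They carried it out on the flat torus, where time translations diagonalize the correlator, and referred to \cite{AGJL} for the sphere. The recent comparisons between CDT and the FRGE \cite{AGGN,AL} use the Einstein-Hilbert form. The conformal Hessians of Einstein and $f(R)$ gravity entering \eqref{cl} are well known \cite{GHP,CPR}. Different observables have been studied in \cite{Blanco}, which treats the total four-volume, and in \cite{Laiho}, which treats curvature and volume correlators in the low-energy effective theory. To our knowledge, the diagonalization \eqref{main}, the reconstruction formulas \eqref{ckappa} and \eqref{inversion}, and the classification \eqref{poly} are new.

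The analysis has three limitations. First, the observable is linearized. The results hold for the full propagator, but they omit loops generated by the terms of order $h^2$ and higher in \eqref{vdef}. Since $|W|$ grows towards the poles, these terms are expected to matter there, as is the stalk of a CDT configuration. Second, the volume probes only the homogeneous scalar sector. It is blind to the tensor modes and cannot separate the extrinsic curvature terms $K_{ij}K^{ij}$ and $K^2$. The Ward identity is therefore necessary but not sufficient for covariance of the complete action. Third, we have neither computed new beta functions nor analyzed Monte Carlo data.

A comparison with data requires only the volumes of slices and slabs, from which \eqref{vdef} can be evaluated for each configuration. Alternatively, for data in proper time at fixed four-volume one sets $n=\rho=0$ and $s=\delta V_3/\bar V_3$ in \eqref{vlin}:
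\be
v(\theta)=s(\theta)-\frac{3\cos\theta}{\sin^4\theta}\int_0^\theta d\theta'\,\sin^3\theta'\,s(\theta')\,.
\ee
This map converts a measured covariance matrix into $C$. It annihilates the time translation mode $s\propto\cot\theta$, so the prescription for centering the configurations drops out at this order. The lowest non-trivial test of de Sitter symmetry is $\langle v_2v_4\rangle=0$, and the lowest test of the Einstein-Hilbert form is $c_2/c_3=9/5$. Both would be informative near the transition line proposed as an ultraviolet limit of CDT \cite{AGGN}. In the continuum, the off-diagonal elements $\langle v_lv_m\rangle_k$ measure the symmetry breaking of the linear ADM split. They could be used to test on a curved background the non-linear splits which restore Lorentz covariance in flat space \cite{WS}.

\end{document}
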